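# Asymptotics of the $p$-spectrum under collapsing of connected sums and conical blowups

Claude

*Autonomous unpublished manuscript*

*(Asymptotique du $p$-spectre : sommes connexes effondrées et éclatements coniques)*

**Abstract.** When one part of a connected sum of dimension $m$ is shrunk by a factor $\varepsilon$, the positive spectrum of the Hodge–de Rham operator is known to converge. We show that in every degree the optimal rate is $\varepsilon^m$, we compute its coefficient, and we prove that each eigenvalue has a complete asymptotic expansion. We also obtain the complete expansion and the first correction for the blowup of a cone with an arbitrary link. This includes the exact asymptotics of all small eigenvalues.

**Résumé.** Nous montrons que chaque valeur propre de l'opérateur de Hodge–de Rham admet un développement asymptotique complet lors de l'effondrement d'une somme connexe ou de l'éclatement d'un cône de base quelconque. Nous en calculons le premier terme correctif, y compris pour les petites valeurs propres.

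## 1. Introduction

Once the limit of the spectrum of a degenerating manifold is known, one wants to know how this limit is approached, because the part that disappears is recorded in the corrections. We answer this question for differential forms, for the connected sums of Anné and Takahashi [AT1] and for the resolution blowups of exact cones [Ma, R, AT2].

Let $(\Sigma,h)$ be a closed Riemannian manifold of dimension $n\ge1$, and put $m=n+1$. Let $\mathcal C_{r_0,r_1}$ be $(r_0,r_1)\times\Sigma$ with the metric $dr^2+r^2h$. Let $(M_1,g_1)$ be compact, smooth outside a point $p_0$, and isometric to this cone near $p_0$. Let $(M_2(1),g_2)$ be any compact Riemannian manifold with boundary $\Sigma$. We set
$$M_1(\varepsilon)=M_1-B(p_0,\varepsilon),\qquad M_\varepsilon=M_1(\varepsilon)\cup\varepsilon.M_2(1),\qquad \widetilde M_2=M_2(1)\cup\mathcal C_{1,\infty},$$
where $\varepsilon.M_2(1)$ carries the metric $\varepsilon^2g_2$. We assume $M_\varepsilon$ oriented.

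The *connected sum* is the case where $M_1$ is smooth and $\Sigma=\mathbb S^n$. In that case we also allow metrics $g_1$ that are not flat near $p_0$, and we glue by normal coordinates.

The positive spectrum on $p$-forms is the union of the coexact spectra in degrees $p$ and $p-1$, and the coexact spectra in degrees $p$ and $n-p$ coincide. It is therefore enough to study the coexact $p$-spectrum
$$0<\lambda_1(M_\varepsilon)\le\lambda_2(M_\varepsilon)\le\cdots\qquad\text{for }0\le p\le n/2 .$$
We fix such a $p$. The limit is known.

**Theorem A** (Anné–Takahashi [AT1, AT2]). *For a connected sum, $\lambda_k(M_\varepsilon)\to\lambda_k(M_1)$. For a general link and a smooth gluing, the positive limits are the positive eigenvalues of a self-adjoint extension on $M_1$ determined by $\widetilde M_2$, and finitely many positive eigenvalues may tend to $0$.*

This theorem removed a hypothesis on $\widetilde M_2$ made by Mazzeo [Ma] and Rowlett [R], but it gives no rate. For *functions* on a connected sum with $m\ge3$, Bisterzo, Ognibene, Roychowdhury and Siclari [BORS] recently obtained an expansion $\lambda+\gamma\varepsilon^m+o(\varepsilon^m)$ with an explicit $\gamma$. We treat all degrees, all links and all orders. Our proofs do not use Theorem A.

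### 1.1. The results

Put $t=1/|\log\varepsilon|$. A function of $\varepsilon$ with values in a Banach space has a *complete expansion* if, for every $K$, it is equal up to $O(\varepsilon^K)$ to a finite sum $\sum\varepsilon^\alpha\Phi_\alpha(t)$, with $\alpha$ real and $\Phi_\alpha$ meromorphic near $t=0$.

The first correction involves two renormalised energies. Write $\widetilde M_2^R=M_2(1)\cup\mathcal C_{1,R}$. For a $p$-form $u_0$ and a closed $p$-form $z_0$ on $\mathcal C_{0,\infty}$, let
$$P(u_0)=\inf\big(\|du\|^2_{\widetilde M_2^R}-\|du_0\|^2_{\mathcal C_{0,R}}\big),\qquad Q(z_0)=\inf\big(\|z\|^2_{\widetilde M_2^R}-\|z_0\|^2_{\mathcal C_{0,R}}\big).$$
The infima are over all $R>1$ and all forms $u$, respectively closed forms $z$, on $\widetilde M_2$ that equal $u_0$, respectively $z_0$, for $r\ge R$.

Next we describe the exponents. Let $W$ be the space of harmonic $p$-forms on $\Sigma$ whose class extends to $M_2(1)$, and let $W^\perp$ be its orthogonal complement among the harmonic forms. Choose an orthonormal basis $(e_j)$ of $p$-forms on $\Sigma$, with $\Delta_\Sigma e_j=\mu_j^2e_j$, made of two families. With $a=\frac{n-1}2-p\ge-\frac12$, they are:

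- $j\in\mathcal D$: $e_j$ is coexact or lies in $W^\perp$, and we put $b_j=a$;
- $j\in\mathcal N$: $e_j$ is exact or lies in $W$, and we put $b_j=-a-1$.

Set
$$\nu_j=\sqrt{\mu_j^2+b_j^2},\qquad \nu_*=\min_j\nu_j,$$
and define the model forms
$$u_j=r^{\nu_j-a}e_j\quad(j\in\mathcal D),\qquad u_j=(\nu_j+a+1)r^{\nu_j-a-1}e_j+r^{\nu_j-a-2}dr\wedge d_\Sigma^*e_j\quad(j\in\mathcal N).$$
Those of the second family are closed.

The limit problem is the quadratic form $\|du\|^2$ on the space $\operatorname{Dom}$ of $p$-forms on $M_1-\{p_0\}$ with $u,du\in L^2$. When $p=n/2$ we require in addition that the $W^\perp$-component of $u$ vanish at $r=0$. For $\lambda>0$, let $E_\lambda$ be the corresponding eigenspace. Let $E_0$ be the orthogonal complement, in $\ker d\subset\operatorname{Dom}$, of the closed forms whose class on $\Sigma$ lies in $W$.

On the cone, the $j$-th mode of $\phi\in E_\lambda$ is $c_j(\phi)u_j$ up to a relative error $O(r^2)$ (Lemma 7). The leading parts of $\phi$ are
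$$\phi_{\mathcal D}=\sum_{j\in\mathcal D,\ \nu_j=\nu_*}c_j(\phi)u_j,\qquad \phi_{\mathcal N}=\sum_{j\in\mathcal N,\ \nu_j=\nu_*}c_j(\phi)u_j .$$

**Theorem B** (arbitrary links). *Every $\lambda_k(M_\varepsilon)$ has a finite limit and a complete expansion. For each $\lambda_0\ge0$, exactly $N=\dim E_{\lambda_0}<\infty$ of these eigenvalues tend to $\lambda_0$. They are*
$$\lambda_0+\kappa_i\,\delta(\varepsilon)+o(\delta(\varepsilon)),\qquad i=1,\dots,N,$$
*where $\kappa_1\le\dots\le\kappa_N$ are the eigenvalues of a quadratic form $\kappa$ on $E_{\lambda_0}\subset L^2$, and*
$$\begin{aligned}
\delta(\varepsilon)&=\varepsilon^{2\nu_*}, & \kappa(\phi)&=P(\phi_{\mathcal D})-\lambda_0\,Q(\phi_{\mathcal N}) &&\text{if }\nu_*>0,\\
\delta(\varepsilon)&=1/|\log\varepsilon|, & \kappa(\phi)&=\|\phi_{\mathcal D}\|^2_{L^2(\Sigma)} &&\text{if }\nu_*=0.
\end{aligned}$$

For a smooth form $\phi$ on a smooth $M_1$, we regard $\phi(p_0)$ and $d\phi(p_0)$ as constant forms on $\mathbb R^m$ and put
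$$\phi_{\mathcal D}=\tfrac1{p+1}\,\iota_{r\partial_r}\big(d\phi(p_0)\big),\qquad \phi_{\mathcal N}=\phi(p_0).\tag{1.1}$$

**Theorem C** (connected sums). *Let $(M_1,g_1)$ be any closed manifold of dimension $m\ge2$. Let $\lambda_0=\lambda_{k+1}(M_1)=\dots=\lambda_{k+N}(M_1)$ have multiplicity $N$, and let $\kappa_1\le\dots\le\kappa_N$ be the eigenvalues of $P(\phi_{\mathcal D})-\lambda_0Q(\phi_{\mathcal N})$ on its eigenspace. Then*
$$\lambda_{k+i}(M_\varepsilon)=\lambda_0+\kappa_i\,\varepsilon^m+O(\varepsilon^{m+1}).\tag{1.2}$$
*Moreover:*

1. *Each $\lambda_{k+i}(M_\varepsilon)$ has a complete expansion, which is a power series in $\varepsilon$ if $m$ is odd.*
2. *If $g_1$ is flat near $p_0$ and $m$ is odd, then $\lambda_{k+i}(M_\varepsilon)$ is real analytic on some interval $[0,\varepsilon_0)$.*
3. *If $g_1$ is flat near $p_0$, $m$ is even and some $\kappa_i\ne0$, then the expansion of $\sum_i\lambda_{k+i}(M_\varepsilon)$ has a nonzero term in $\varepsilon^{2m}\log\varepsilon$.*

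**Remark.** As in [AT2], the cone in Theorem B is exact. Metrics that are only asymptotically conical are covered here only when $M_1$ is smooth. We do not claim that the expansions of Theorem B converge.

Several ingredients have classical counterparts. The forms $P$ and $Q$ are analogues of the polarisation tensors that govern Maxwell eigenfrequencies with small inclusions [AV]. For scalar problems with small holes, complete expansions are in [MNP], and analyticity depending on the parity of the dimension is in [L]. The separation of variables on cones and the boundary condition in degree $n/2$ go back to Cheeger [Ch].

Our method is to prescribe on $\partial M_2(1)$ Dirichlet data on $\mathcal D$ and Neumann data on $\mathcal N$. With this splitting, which is dictated by cohomology, the response of the collapsing part is always coercive (Lemma 2). The singular perturbation then becomes a regular one.

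### 1.2. Applications

Let $W_1$ be the space of harmonic $p$-forms on $\Sigma$ whose class extends to $M_1-\{p_0\}$.

**Corollary D** (small eigenvalues). *For $p=n/2$, no $\lambda_k(M_\varepsilon)$ tends to $0$. For $p<n/2$, exactly $\dim W_1-\dim(W_1\cap W)$ of them do, and*
$$\lambda_i(M_\varepsilon)\sim\kappa_i\,\varepsilon^{\,n-1-2p}\quad\text{if }2p<n-1,\qquad \lambda_i(M_\varepsilon)\sim\frac{\kappa_i}{|\log\varepsilon|}\quad\text{if }2p=n-1,$$
*with all $\kappa_i>0$.*

For example, write $\mathbb S^m=(\mathbb S^p\times\mathbb B^{n-p+1})\cup(\mathbb B^{p+1}\times\mathbb S^{n-p})$ with $1\le p<n/2$, and shrink the second piece. There is one small eigenvalue. The case $n=2p+1$ shows that negative powers of $\log\varepsilon$ cannot be avoided.

The formulas of Guillarmou and Sher [GS] for determinants and analytic torsion under conic degeneration ($m$ odd) contain the sum of the logarithms of the small eigenvalues as a non-explicit term. By Corollary D, the $N$ small coexact eigenvalues of degree $p<n/2$ contribute
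$$N(n-1-2p)\log\varepsilon+\log(\kappa_1\cdots\kappa_N)+o(1).$$

Finally, the rate in (1.2) is optimal.

**Corollary E.** *For every closed $(M_1,g_1)$, every $p$ and every eigenvalue $\lambda_0>0$, there are a point $p_0$ and a metric on the ball $M_2(1)=\mathbb B^m$ for which some $\kappa_i\neq0$.*

## 2. Normalisation of the metric

For a manifold $Y$, let $H(Y)$ be the space of $p$-forms with $u,du\in L^2$, and put
$$q_\lambda(u,v)=(du,dv)-\lambda(u,v).$$
Pairings are extended bilinearly when $\lambda$ is complex. The space $H(M_\varepsilon)$ consists of pairs of forms with the same tangential trace on $\Sigma$, and the $\lambda_k(M_\varepsilon)$ are the positive eigenvalues of $\|du\|^2$ on it. This definition does not need a smooth gluing.

We use two standard facts.

- If $Y$ is compact with boundary, then $d$ has closed range on $H(Y)$, its cohomology is the de Rham cohomology, and the orthogonal complement of $\ker d$ in $H(Y)$ embeds continuously in $H^1$ [T, Ch. 5].
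- If $e^{-s}g\le g'\le e^sg$, then the ratio of corresponding eigenvalues lies in $[e^{-Cs},e^{Cs}]$, with $C=C(m)$ [D]. The proof only compares $L^2$ norms, so it applies to piecewise smooth metrics.

Replacing $(g_1,\varepsilon)$ by $(s^2g_1,s\varepsilon)$ dilates $M_\varepsilon$ by $s$. The eigenvalues are divided by $s^2$, and $t$ becomes $t/(1-t\log s)$. For a normalised $\phi$, the coefficient $c_j(\phi)$ is multiplied by $s^{-\nu_j-1}$ on $\mathcal D$ and by $s^{-\nu_j}$ on $\mathcal N$. Our statements are therefore invariant.

Each $\lambda_k(M_\varepsilon)$ is bounded as $\varepsilon\to0$: apply the min-max principle to forms $d^*\omega$ with $\omega$ supported in $M_1$ away from $p_0$. Thus in the conical case we may assume that $M_1$ contains $\mathcal C_{0,2}$, and study only the spectrum in $[0,\frac12]$.

## 3. Estimates and tools

### 3.1. Equations on the cone

On the cone we write
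$$u=\sum_jf_j(r)e_j+dr\wedge\Big(\sum_{e_j\text{ exact}}\beta_j(r)\mu_j^{-1}d_\Sigma^*e_j+\beta^{\rm cl}(r)\Big),\qquad d_\Sigma\beta^{\rm cl}=0,$$
and we put $\beta_j=0$ if $e_j$ is not exact. Then
$$\begin{aligned}
\|u\|^2&=\int\Big(\sum f_j^2+r^2\sum\beta_j^2+r^2\|\beta^{\rm cl}\|^2\Big)r^{2a+1}dr,\\
\|du\|^2&=\int\Big(\sum(f_j'-\mu_j\beta_j)^2+r^{-2}\sum_{\mathcal D}\mu_j^2f_j^2\Big)r^{2a+1}dr .
\end{aligned}\tag{3.1}$$
We often drop the index $j$, and we regard sequences such as $\nu$, $b$ and $\rho:=1+\nu$ as diagonal operators.

Define the flux $\psi=r^{2a+1}(f'-\mu\beta)$. For $\lambda\ne0$, the equation $d^*du=\lambda u$ says that $\beta^{\rm cl}=0$ and
$$\psi'=r^{2a-1}(\mu^2-\lambda r^2)f\ \text{ on }\mathcal D,\qquad \psi'=-\lambda r^{2a+1}f,\quad \mu\psi=-\lambda r^{2a+3}\beta\ \text{ on }\mathcal N .$$
With the notation $\dot w=rw'-bw$, the solutions are exactly
$$\begin{aligned}
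&f=r^{-a}w, &&\psi=r^a\dot w &&&&\text{on }\mathcal D,\\
&f=r^{-a-1}\dot w, &&\psi=-\lambda r^{a+1}w, &&\beta=\mu r^{-a-2}w &&\text{on }\mathcal N,
\end{aligned}\tag{3.2}$$
where $w$ solves the Bessel equation
$$(r\partial_r)^2w=(\nu^2-\lambda r^2)w.\tag{3.3}$$
These formulas also give solutions for $\lambda=0$. The choice $w=r^{\nu_j}$ gives $u_j$.

For a solution $u$ on $\mathcal C_{r_0,r_1}$, Green's formula is
$$q_\lambda(u,\tilde u)=\sum_j\big[\psi_j\tilde f_j\big]_{r_0}^{r_1}.\tag{3.4}$$
For a single mode and real $\lambda$, the integral
$$\int(\dot w^2+\mu^2w^2)\frac{dr}r=\big[w\dot w\big]+\lambda\int w^2r\,dr\tag{3.5}$$
equals $\|du\|^2$ on $\mathcal D$ and $\|u\|^2$ on $\mathcal N$. The other squared norm is $\int w^2r\,dr$ on $\mathcal D$ and $\lambda^2\int w^2r\,dr$ on $\mathcal N$.

### 3.2. Traces

Let $\mathfrak h^s$ be the space of sequences with $\sum\rho_j^{2s}|x_j|^2<\infty$, and let $\langle x,y\rangle=\sum x_jy_j$. Subscripts $\mathcal D$ and $\mathcal N$ denote restriction to these sets of indices. Put
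$$\mathcal T=\mathfrak h^{1/2}_{\mathcal D}\oplus\mathfrak h^{-1/2}_{\mathcal N},$$
and write $\tau u=(f_j)$ for the tangential trace. The following lemma is a form of the classical trace theorem [Pa].

**Lemma 1.** *If $Y$ is compact with boundary $\Sigma$, then $\tau:H(Y)\to\mathcal T$ is bounded and onto. For $Y=M_2(1)$ we have $\tau(\ker d)=\mathfrak h^{-1/2}_{\mathcal N}$.*

*Proof.* Up to equivalence of norms, we may use (3.1) on a collar with boundary $r=1$. The inequality $\rho f(1)^2\le C\int(f'^2+\rho^2f^2)\,dr$ gives the bound on $\mathcal D$. On $\mathcal N$, divide it by $\rho^2$ and write $f'=(f'-\mu\beta)+\mu\beta$.

A bounded right inverse is given by $f_j(r)=f_j\chi(r)e^{-\rho_j|r-1|}$, where $\chi$ is a cut-off function, with $\beta_j=f_j'/\mu_j$ for exact $e_j$. It sends exact traces to closed forms. Finally, the trace of a closed form has no coexact part, and its harmonic part ranges over $W$. ∎

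### 3.3. The collapsing part

We call $u\in H(Y)$ a *solution with Cauchy data* $(f,\psi)\in\mathcal T\times\mathcal T'$ if $\tau u=f$ and $q_\lambda(u,\tilde u)=\langle\psi,\tau\tilde u\rangle$ for all $\tilde u\in H(Y)$. By Lemma 1, the restriction of an eigenform is such a solution, since $q_\lambda(u,\cdot)$ vanishes on $\ker\tau$.

For $Y=\varepsilon.M_2(1)$ and $\lambda\neq0$, we write the data as in (3.2) at $r=\varepsilon$:
$$f=(\varepsilon^{-a}y_{\mathcal D},\ \varepsilon^{-a-1}\dot y_{\mathcal N}),\qquad \psi=(\varepsilon^a\dot y_{\mathcal D},\ -\lambda\varepsilon^{a+1}y_{\mathcal N}),\tag{3.6}$$
with $y\in\mathfrak h^{1/2}$ and $\dot y\in\mathfrak h^{-1/2}$.

**Lemma 2.** *For bounded $\lambda$ and small $\varepsilon$, there is an operator $\Lambda(\varepsilon,\lambda):\mathfrak h^{1/2}\to\mathfrak h^{-1/2}$, holomorphic in $(\varepsilon,\lambda)$ also at $\varepsilon=0$ and $\lambda=0$, with the following property. For $\varepsilon>0$ and $\lambda\neq0$, a solution with data (3.6) exists if and only if $\dot y=\Lambda y$, and it is then unique.*

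*The operator $\Lambda_0=\Lambda(0,\lambda)=\Lambda_{\mathcal D}\oplus\Lambda_{\mathcal N}$ is independent of $\lambda$, symmetric and coercive. On $M_2(1)$,*
$$\langle\Lambda_{\mathcal D}y,y\rangle=\min_{\tau_{\mathcal D}u=y}\|du\|^2,\qquad \langle\Lambda_{\mathcal N}^{-1}f,f\rangle=\min_{dz=0,\ \tau z=f}\|z\|^2 .\tag{3.7}$$
*If $g_2$ depends smoothly on $\varepsilon$, the same holds with $\Lambda$ smooth in $\varepsilon$.*

*Proof.* In terms of $g_2$ we have $q_\lambda(u,\tilde u)=\varepsilon^{2a}\big((du,d\tilde u)-\varepsilon^2\lambda(u,\tilde u)\big)$. Fix a closed complement $\mathcal V$ of $\ker d$ in $H(M_2(1))$, and write $u=\varepsilon^{-a}v+\varepsilon^{-a-1}z$ with $v\in\mathcal V$ and $dz=0$. Closed forms have $\tau_{\mathcal D}=0$. Hence the conditions on $u$ are, for all $\tilde z\in\ker d$ and $\tilde v\in\mathcal V$,
$$\begin{gathered}
(z+\varepsilon v,\tilde z)=\langle y,\tau\tilde z\rangle_{\mathcal N},\qquad \dot y_{\mathcal N}=\tau_{\mathcal N}(z+\varepsilon v),\\
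(dv,d\tilde v)-\varepsilon\lambda(z+\varepsilon v,\tilde v)=\langle\dot y,\tau\tilde v\rangle_{\mathcal D}-\varepsilon\lambda\langle y,\tau\tilde v\rangle_{\mathcal N},\qquad \tau_{\mathcal D}v=y_{\mathcal D}.
\end{gathered}$$
This is a linear system for $(z,v,\dot y)$, polynomial in $(\varepsilon,\lambda)$ and smooth in the metric.

At $\varepsilon=0$ its two lines decouple, and each is uniquely solvable for arbitrary right-hand sides. For the first line this is the Riesz theorem, which gives $\Lambda_{\mathcal N}=\tau\tau^*$ with $\tau$ restricted to $\ker d$. The second line is a constrained minimisation with Lagrange multiplier $\dot y_{\mathcal D}$. It is well posed because $\|dv\|$ is an equivalent norm on $\mathcal V$ and $\tau_{\mathcal D}:\mathcal V\to\mathfrak h^{1/2}_{\mathcal D}$ is onto.

This proves (3.7), and coercivity follows from Lemma 1. The system remains invertible for small $\varepsilon$. ∎

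### 3.4. The forms $P$ and $Q$

Since $\nu+b\ge0$, we may define
$$\Pi_0=2\nu-2\nu(\Lambda_0+\nu+b)^{-1}2\nu=(\Lambda_0-\nu+b)(\Lambda_0+\nu+b)^{-1}2\nu .$$

**Lemma 3.** *Let $\nu_*>0$, and let $c$ have finite support. Then*
$$P\Big(\sum_{\mathcal D}c_ju_j\Big)=\langle\Pi_0c,c\rangle_{\mathcal D},\qquad Q\Big(\sum_{\mathcal N}c_ju_j\Big)=-\langle\Pi_0c,c\rangle_{\mathcal N}.$$

*Proof.* Among functions of bounded support with $f(1)$ given, the infimum of $\int_1^\infty(f'^2+\mu^2r^{-2}f^2)r^{2s+1}dr$ is $(\sqrt{\mu^2+s^2}+s)f(1)^2$. Apply this in (3.1) with $s=a$ and with $s=a+1$. For forms of bounded support on $\mathcal C_{1,\infty}$ we get
$$\inf_{\tau_{\mathcal D}v=y}\|dv\|^2=\langle(\nu+b)y,y\rangle,\qquad \inf_{dv=0,\ \tau v=f}\|v\|^2=\langle(\nu+b)^{-1}f,f\rangle .\tag{3.8}$$
In the second formula $f$ must vanish on $W$, where $\nu+b=0$.

For $P$, write $u=u_0+v$ on $\mathcal C_{1,\infty}$ and let $y=\tau_{\mathcal D}u$. We may take $\tau_{\mathcal N}u=0$, by adding a closed form on $M_2(1)$. By (3.4), (3.7) and (3.8), $P(u_0)$ is the minimum over $y$ of
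$$\langle\Lambda_0y,y\rangle+\langle(\nu+b)(y-c),y-c\rangle-2\langle(\nu-b)c,y-c\rangle-\langle(\nu-b)c,c\rangle .$$
This equals $\langle(\Lambda_0+\nu+b)y,y\rangle-4\langle\nu c,y\rangle+2\langle\nu c,c\rangle$, whose minimum is $\langle\Pi_0c,c\rangle$.

For $Q$, the trace of $z_0$ is $f_0=(\nu-b)c$, and $\|z_0\|^2_{\mathcal C_{0,1}}=\langle f_0,c\rangle$. For closed $v$ of bounded support on $\mathcal C_{1,\infty}$, an integration by parts gives $(z_0,v)=-\langle c,\tau v\rangle$. The possible traces of $z$ are $f=f_0-(\nu+b)\omega$, with $\omega\in\mathfrak h^{1/2}_{\mathcal N}$. So $Q(z_0)$ is the infimum over $\omega$ of the convex function
$$\langle\Lambda_0^{-1}f,f\rangle+\langle(\nu+b)\omega,\omega\rangle+2\langle c,(\nu+b)\omega\rangle-\langle f_0,c\rangle .$$
It is critical at $\omega=(\Lambda_0+\nu+b)^{-1}2\nu c-c$, where $\Lambda_0^{-1}f=c+\omega$. Its value there is $\langle2\nu c,\omega\rangle=-\langle\Pi_0c,c\rangle$. ∎

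### 3.5. Expansions of matrices

Complete expansions are stable under sums and products. They are also stable under composition, in the following sense. Suppose that $\Phi$ has a complete expansion and a limit, and that $\Psi$ is holomorphic near this limit. Then $\Phi=\Phi_0(t)+O(\varepsilon^c)$ with $c>0$ and $\Phi_0$ holomorphic at $0$. Taylor's formula for $\Psi$ at $\Phi_0(t)$ gives a complete expansion of $\Psi\circ\Phi$. The same rules hold for asymptotic power series in $\varepsilon$.

**Lemma 4.** *If a real symmetric matrix $A(\varepsilon)$ has a complete expansion, or an asymptotic power series, then so do its ordered eigenvalues.*

*Proof.* We follow the reduction process of [K, Ch. II], by induction on the size. Subtracting a scalar matrix, we may assume $\operatorname{tr}A=0$. If $A=O(\varepsilon^K)$ for all $K$, there is nothing to prove.

Otherwise $A=\varepsilon^\alpha t^lA'$, where $A'$ has an expansion and tends to a nonzero traceless matrix. This limit has at least two distinct eigenvalues. Symmetric matrices close to it are put in block diagonal form, with one block for each of these eigenvalues, by an orthogonal matrix that depends analytically on them. The blocks of $A'$ have expansions and are smaller. ∎

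The next lemma turns a nonlinear eigenvalue problem into a linear one by contour moments, as in [B].

**Lemma 5.** *Let $S_0(\lambda)=(\lambda_0-\lambda)I+O(|\lambda-\lambda_0|^2)$ be a holomorphic $N\times N$ matrix near $\lambda_0\in\mathbb R$. For $S$ holomorphic and uniformly close to $S_0$ on a fixed neighbourhood of $\lambda_0$, there is a matrix*
$$A(S)=\lambda_0I+S(\lambda_0)+O(\|S-S_0\|^2)$$
*depending holomorphically on $S$, with the following property. If $S$ is real symmetric for real $\lambda$, then $A(S)$ is real symmetric. Its eigenvalues are the points of a fixed small disc $U\ni\lambda_0$ where $S$ is singular, counted with multiplicity $\dim\ker S(\lambda)$.*

*Proof.* Put
$$I_l=-\frac1{2\pi i}\oint_{\partial U}(\lambda-\lambda_0)^lS(\lambda)^{-1}d\lambda,\qquad A=\lambda_0I+I_0^{-1/2}I_1I_0^{-1/2}.$$
Expanding $S^{-1}$ around $S_0^{-1}$ gives $I_0=I+O(\|S-S_0\|)$ and $I_1=S(\lambda_0)+O(\|S-S_0\|^2)$.

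In the symmetric case, $\partial_\lambda S\le-\frac12$ on the real diameter of $U$, and $S$ goes from positive to negative along it. So there are $N$ real singular points $\lambda_i$, counted with multiplicity. By Rouché's theorem there are no others.

Since $\partial_\lambda S<0$, the poles of $-S^{-1}$ are simple, with nonnegative residues of rank $\dim\ker S(\lambda_i)$. Hence $I_l=Z\operatorname{diag}\big((\lambda_i-\lambda_0)^l\big)Z^T$ for a real square matrix $Z$. The matrix $I_0^{-1/2}Z$ is orthogonal, and it diagonalises $A$. ∎

## 4. Proof of Theorem B

In this section $|\lambda|<1$. Functions of $\lambda$ are regarded as elements of Banach spaces of bounded holomorphic functions.

### 4.1. The neck

The regular solution of (3.3) is
$$J(r)=r^\nu F(\lambda r^2),\qquad F(s)=\sum_{l\ge0}\frac{(-s/4)^l}{l!\,(\nu+1)\cdots(\nu+l)}.$$
We have $|F(s)-1|\le e^{|s|/(4\rho)}-1$ and $|F'(s)|\le e^{|s|/4}/(4\rho)$. So $F^{\pm1}$ is bounded on $|s|\le2$ uniformly in $j$, and
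$$F(s)^{-2}=\sum_l\gamma_ls^l,\qquad |\gamma_l|\le C2^{-l}.$$
The function $\ell(s)=\nu+2sF'(s)/F(s)$ satisfies $rJ'/J=\ell(\lambda r^2)$ and
$$|\ell(s)-\nu|\le|s|/\rho\qquad(|s|\le1).\tag{4.1}$$

Put $\eta=J(\varepsilon)/J(1)=\varepsilon^\nu F(\varepsilon^2\lambda)/F(\lambda)$, and define $\theta$ by
$$\theta^{-1}=J(\varepsilon)^2\int_\varepsilon^1\frac{dr}{rJ(r)^2}=F(\varepsilon^2\lambda)^2\sum_{l\ge0}\gamma_l\lambda^l\,\frac{\varepsilon^{2l}-\varepsilon^{2\nu}}{2\nu-2l}.\tag{4.2}$$
The fraction means $\varepsilon^{2\nu}|\log\varepsilon|$ when $l=\nu$.

Let $(x,\dot x)$ and $(y,\dot y)$ be the values of $(w,\dot w)$ at $r=1$ and at $r=\varepsilon$. The Wronskian $rJ^2(w/J)'$ is constant, so it equals $J(\varepsilon)\theta(\eta x-y)$. Therefore
$$\dot x=(\ell(\lambda)-b)x+\eta\theta(\eta x-y),\qquad \dot y=(\ell(\varepsilon^2\lambda)-b)y+\theta(\eta x-y).\tag{4.3}$$

Let $\pi$ be the projection on the modes with $\nu_j=\nu_*$. Put $\Pi_*=\pi\Pi_0\pi$ if $\nu_*>0$, and $\Pi_*=\pi$ if $\nu_*=0$.

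**Proposition 6.** *For small $\varepsilon$ and $0<\lambda<1$, the solutions on $\mathcal C_{\varepsilon,1}\cup\varepsilon.M_2(1)$ are parametrised by $x\in\mathfrak h^{1/2}$. They satisfy $\dot x=Gx$, where*
$$G=G_0+\eta\Pi\eta,\qquad G_0=\ell(\lambda)-b,\qquad \Pi=\theta-\theta\big(\Lambda+\theta+b-\ell(\varepsilon^2\lambda)\big)^{-1}\theta .$$
*The operator $G:\mathfrak h^{1/2}\to\mathfrak h^{-1/2}$ has a complete expansion on $|\lambda|<1$, and*
$$G-G_0=\delta(\varepsilon)\big(F(\lambda)^{-1}\Pi_*F(\lambda)^{-1}+o(1)\big).\tag{4.4}$$

*Proof.* Since $\nu_j\to\infty$, the sequences $\eta$ and $\ell(\varepsilon^2\lambda)-\nu$ have complete expansions in the supremum norm.

For each $j$, formula (4.2) is a complete expansion. It shows that $2\nu\theta^{-1}\to1$ if $\nu>0$, and that $\theta=t+O(t^2)$ if $\nu=0$. To get uniformity in $j$, expand $F^{-2}$ to order $K$ in the integral. Uniformly for $\nu\ge2K$, this gives
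$$2\nu\theta^{-1}=F(\varepsilon^2\lambda)^2\sum_{l<K}\frac{\nu}{\nu-l}\,\gamma_l\lambda^l\varepsilon^{2l}+O(\varepsilon^{2K}).$$
Hence $\theta:\mathfrak h^{1/2}\to\mathfrak h^{-1/2}$ has a complete expansion and tends to $2\nu$.

The operator inverted in $\Pi$ tends to $\Lambda_0+\nu+b$, which is coercive. So $\Pi$ and $G$ have complete expansions, and $\Pi\to\Pi_0$. Moreover $\eta=\varepsilon^{\nu_*}(F(\lambda)^{-1}\pi+O(\varepsilon^c))$ for some $c>0$. This gives (4.4) when $\nu_*>0$. When $\nu_*=0$, use in addition that $\pi\Pi\pi=t\pi+O(t^2)$.

It remains to identify the solutions. A solution in $H(\mathcal C_{\varepsilon,1})$ has $x,y\in\mathfrak h^{1/2}$, by Lemma 1 and (3.4). Conversely, any such $x$ and $y$ determine $w$, and the resulting form lies in $H(\mathcal C_{\varepsilon,1})$ by (4.3) and (3.5). By Lemma 2, it continues to a solution on $\varepsilon.M_2(1)$ exactly when $\dot y=\Lambda y$. Solving this equation for $y$ in (4.3) gives $\dot x=Gx$. ∎

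On $\mathcal N$ we have $\nu\ge-b\ge\frac12$, so (4.1) gives $\operatorname{Re}G_0\ge\frac29\rho$ there. Thus, for any $G$ close to $G_0$ and any $f\in\mathcal T$, there is a unique $x$ with $(x_{\mathcal D},(Gx)_{\mathcal N})=f$. We put
$$Lf=\big((Gx)_{\mathcal D},\,-\lambda x_{\mathcal N}\big)\in\mathcal T' .$$
On the fixed space $\mathcal H=H(M_1(1))$, define
$$\mathcal B_\lambda(u,v)=q_\lambda(u,v)+\langle L\tau u,\tau v\rangle .$$

For the $G$ of Proposition 6 and $0<\lambda<1$, formula (3.2) shows that $Lf$ is the flux of the solution with trace $f$. Hence restriction to $M_1(1)$ identifies the $\lambda$-eigenspace of $M_\varepsilon$ with $\ker\mathcal B_\lambda$. By Green's formula $\mathcal B_\lambda$ is real symmetric for these $\lambda$, and by analytic continuation for all real $\lambda\in(-1,1)$.

We write $L^0$ and $\mathcal B^0_\lambda$ for the objects built from $G_0$.

### 4.2. The limit problem

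For $u\in\mathcal H$, let $x$ be determined by $\tau u$ and $G_0$ as above. Let $\bar u$ be the extension of $u$ to $\mathcal C_{0,1}$ given by (3.2) with $w=xJ(r)/J(1)$.

**Lemma 7.** *The form $\bar u$ belongs to $\operatorname{Dom}$ and is holomorphic in $\lambda$. For all $v\in\operatorname{Dom}$,*
$$\mathcal B^0_\lambda(u,v|_{M_1(1)})=q_\lambda(\bar u,v).\tag{4.5}$$
*For $0\le\lambda<1$, every $\phi\in E_\lambda$ is the extension of its restriction. Its coefficients are then $c(\phi)=F(\lambda)^{-1}x$.*

*Proof.* We have $|w|\le C|x|r^\nu$ and $|\dot w|\le C\rho|x|r^\nu$. On $W^\perp$ we have $\dot w=O(r^{a+2})$ if $a\ge0$, and $f=O(r)$ if $a=-\frac12$. So the squared $H$-norm of each mode is at most $C\rho|x|^2$, and the condition at $r=0$ holds. This proves the first assertion.

For (4.5), we check that $\psi\tilde f\to0$ along a sequence $r\to0$, where $\tilde f$ is the coefficient of $v$.

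- For coexact $e_j$, we have $\psi=O(r^a)$ and $r^a\tilde f\in L^2(dr/r)$.
- On $\mathcal N$, and on $W^\perp$ if $a\ge0$, we have $\psi=O(r^{a+1})$ and $r^{a+1}\tilde f\in L^2(dr/r)$.
- On $W^\perp$ with $a=-\frac12$, the flux is bounded and $\tilde f(0)=0$.

Now let $\phi\in E_\lambda$ with $\lambda>0$. A solution of (3.3) that is not a multiple of $J$ behaves like $r^{-\nu}$ or $\log r$. It makes (3.5) diverge if $\mu>0$, and also on $W^\perp$ if $a\ge0$. On $W^\perp$ with $a=-\frac12$, it has $f(0)\ne0$. On $W$ it has $\psi(0)\neq0$, which is excluded by testing the equation with $\chi(r)e_j$, where $\chi=1$ near $0$.

Finally, let $\phi\in E_0$. Since $\phi$ is closed, $f=0$ for coexact $e_j$, $f$ is constant for harmonic $e_j$, and $f'=\mu\beta$ for exact $e_j$. The harmonic modes are thus of the required form. Since $\phi$ is orthogonal to the closed forms with compact support in the cone, $\beta^{\rm cl}=0$ and $(r^{2a+3}\beta)'=\mu r^{2a+1}f$ for exact $e_j$. These modes are therefore given by (3.2) and (3.3) with $\lambda=0$, and (3.5) again excludes the singular solution. ∎

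### 4.3. Reduction to a matrix

Fix $\lambda_0\in[0,\frac12]$. At $\lambda=0$ we must remove the infinite-dimensional kernel coming from closed forms. Let
$$\mathcal K=\{v\in\mathcal H:\ dv=0,\ \tau_{\mathcal D}v=0\}.$$
For $v\in\mathcal K$ we have $\mathcal B_\lambda(u,v)=-\lambda\mathcal B'_\lambda(u,v)$, where
$$\mathcal B'_\lambda(u,v)=(u,v)+\langle x,\tau v\rangle_{\mathcal N}$$
and $x$ is determined by $\tau u$. Decompose $v=v'+v''\in\mathcal K\oplus\mathcal K^\perp$, and set
$$\widehat{\mathcal B}_\lambda(u,v)=\mathcal B'_\lambda(u,v')+\mathcal B_\lambda(u,v'').$$

**Lemma 8.** *The form $\widehat{\mathcal B}{}^0_{\lambda_0}$ is the sum of a coercive form and a compact form. Restriction identifies $E_{\lambda_0}$ with $E=\{u:\widehat{\mathcal B}{}^0_{\lambda_0}(u,\cdot)=0\}$, and $E\cap\mathcal K=0$.*

*Proof.* The space $\mathcal K$ has finite codimension in $\ker d$. By Section 2, the maps $\mathcal K^\perp\to L^2$ and $\tau_{\mathcal N}:\mathcal K^\perp\to\mathfrak h^{-1/2}$ are compact. So is $\ell(\lambda_0)-\nu:\mathfrak h^{1/2}\to\mathfrak h^{-1/2}$. Modulo compact terms, the form is therefore
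$$(du'',dv'')+(u'',v'')+\langle(\nu-b)\tau u'',\tau v''\rangle_{\mathcal D}+(u',v')+\langle G_0^{-1}\tau u',\tau v'\rangle_{\mathcal N},$$
which is coercive. On $\mathcal K\times\mathcal K$ the form is exactly the sum of the last two terms, so $E\cap\mathcal K=0$.

For $\lambda_0>0$, the identification of $E$ is Lemma 7. Let $\lambda_0=0$. Dividing (4.5) by $-\lambda$ and letting $\lambda\to0$, we find that $\mathcal B'^{\,0}_0(u,v)=(\bar u,v)$ for every closed $v\in\operatorname{Dom}$ whose class on $\Sigma$ lies in $W$. The restrictions of these $v$ fill $\mathcal K$. So $u\in E$ means that $d\bar u=0$ and that $\bar u$ is orthogonal to all such $v$, that is, $\bar u\in E_0$. ∎

In particular $N=\dim E$ is finite. Choose a closed complement $\mathcal X\supset\mathcal K$ of $E$ in $\mathcal H$.

We claim that $\widehat{\mathcal B}{}^0_{\lambda_0}$ is invertible on $\mathcal X\times\mathcal X$. Suppose that $u\in\mathcal X$ and $\widehat{\mathcal B}{}^0_{\lambda_0}(u,\mathcal X)=0$. Then $\mathcal B'^{\,0}_{\lambda_0}(u,\cdot)$ vanishes on $\mathcal K$, and $\mathcal B^0_{\lambda_0}(u,\cdot)$ vanishes on $\mathcal X$. By symmetry the latter also vanishes on $E$. Hence $u\in E\cap\mathcal X=0$, and the Fredholm alternative proves the claim.

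For $G$ near $G_0$ and $\lambda$ near $\lambda_0$, each $\phi\in E$ therefore determines a unique $u_\phi\in\phi+\mathcal X$ with $\widehat{\mathcal B}_\lambda(u_\phi,\mathcal X)=0$. It satisfies
$$u_\phi-\phi=O(\|G-G_0\|+|\lambda-\lambda_0|).$$
For an orthonormal basis $(\phi_i)$ of $E_{\lambda_0}$, put
$$S(\lambda)_{ii'}=\mathcal B_\lambda(u_{\phi_i},\phi_{i'})=\mathcal B_\lambda(u_{\phi_i},u_{\phi_{i'}}).$$
This matrix is holomorphic in $(G,\lambda)$, and it is symmetric when $\mathcal B_\lambda$ is. For $\lambda\ne0$ we have $\ker S(\lambda)\cong\ker\mathcal B_\lambda$.

Since $\mathcal B^0_{\lambda_0}(\cdot,\phi_{i'})=0$,
$$S(\lambda)_{ii'}=\mathcal B_\lambda(\phi_i,\phi_{i'})+O(\|G-G_0\|^2+|\lambda-\lambda_0|^2).$$
By (4.5), $\mathcal B^0_\lambda(\phi_i,\phi_{i'})=(\lambda_0-\lambda)(\bar\phi_i,\phi_{i'})$, where $\bar\phi_i=\phi_i+O(|\lambda-\lambda_0|)$. So Lemma 5 applies, and it gives a matrix $A$ that depends holomorphically on $G$.

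To compute $A$ to first order, let $x$ correspond to $(f,G)$ and $\tilde x$ to $(\tilde f,G_0)$. Since $G_0$ is diagonal,
$$\langle Lf,\tilde f\rangle-\langle f,L^0\tilde f\rangle=\langle(G-G_0)x,\tilde x\rangle_{\mathcal D}+\lambda\langle(G-G_0)x,\tilde x\rangle_{\mathcal N}.$$
With $\Theta=(G-G_0)(\lambda_0)$ and $x^i=F(\lambda_0)c(\phi_i)$, we obtain for every $G$ near $G_0$
$$A=\lambda_0I+\Big(\langle\Theta x^i,x^{i'}\rangle_{\mathcal D}+\lambda_0\langle\Theta x^i,x^{i'}\rangle_{\mathcal N}\Big)_{i,i'}+O(\|G-G_0\|^2).\tag{4.6}$$

Now take the $G$ of Proposition 6. Then $A$ is real symmetric and has a complete expansion. By (4.4), (4.6) and Lemma 3,
$$A=\lambda_0I+\delta(\varepsilon)\,\kappa+o(\delta(\varepsilon)).\tag{4.7}$$
In a fixed neighbourhood of $\lambda_0$, the $\lambda_k(M_\varepsilon)$ are exactly the positive eigenvalues of $A$, with multiplicity.

### 4.4. Small eigenvalues and conclusion

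By definition, $E_0$ is isomorphic to the space of $W^\perp$-components of the traces of closed forms in $\operatorname{Dom}$. If $p=n/2$, these components are constant in $r$ and vanish at $r=0$, so $E_0=0$. If $p<n/2$, every closed $u\in\mathcal H$ has the closed extension $\bar u$, taken at $\lambda=0$. Hence
$$\dim E_0=\dim W_1-\dim(W_1\cap W).$$

Suppose $E_0\ne0$. Then $\nu_*=a\ge0$, and this value is attained exactly on $W^\perp$. So $c=\pi c(\phi)\neq0$ for every nonzero $\phi\in E_0$. If $a=0$, then $\kappa(\phi)=|c|^2>0$. If $a>0$, then $(\nu-b)c=0$, and the proof of Lemma 3 gives
$$\kappa(\phi)=\min_y\big(\langle\Lambda_0y,y\rangle+\langle(\nu+b)(y-c),y-c\rangle\big)>0 .$$

Thus all $N$ eigenvalues of $A$ are positive for small $\varepsilon$, also when $\lambda_0=0$. Finitely many of the neighbourhoods of §4.3 cover $[0,\frac12]$, so all eigenvalues in this interval are accounted for. Theorem B and Corollary D follow from (4.7) and Lemma 4. ∎

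## 5. Proof of Theorem C

For $0\le q<n$, the coexact $q$-spectrum of $\mathbb S^n$ consists of the numbers $(l+q)(l+n-1-q)$ with $l\ge1$. The first eigenspace consists of the restrictions of the forms $\iota_{r\partial_r}\omega$ with $\omega$ constant [GM].

Hence all $\nu_j$ lie in $\frac m2+\mathbb N$, and $\nu_*=\frac m2$. The model forms with $\nu_j=\frac m2$ span the forms $\iota_{r\partial_r}\omega$ on $\mathcal D$ and the constant $p$-forms on $\mathcal N$, in agreement with (1.1). Also $W^\perp=0$, so $E_0=0$. Finally $\operatorname{Dom}=H(M_1)$, because no nonzero distribution in $H^{-1}$ is supported at a point when $m\geq2$.

If $g_1$ is flat near $p_0$, Theorem B thus gives $\lambda_k(M_\varepsilon)\to\lambda_k(M_1)$. Any $g_1$ is a uniform limit of metrics that are Euclidean near $p_0$ in its normal coordinates. As in [AT1], the comparison recalled in Section 2 extends the convergence to all $g_1$. It remains to describe the eigenvalues close to $\lambda_0$.

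### 5.1. Flat metrics

We prove (2) and (3). Put $\xi=\varepsilon^m|\log\varepsilon|$. Formula (4.2) reads
$$2\nu\theta^{-1}=F(\varepsilon^2\lambda)^2\Big(\sum_{l\ne\nu}\frac{\nu}{\nu-l}\gamma_l\lambda^l(\varepsilon^{2l}-\varepsilon^{2\nu})+2\nu\gamma_\nu\lambda^\nu\varepsilon^{2\nu-m}\xi\Big),$$
where the last term is present only for even $m$.

We have $|\nu/(\nu-l)|\le1+2l$ and $|\gamma_l|\le C2^{-l}$. So the right-hand side is holomorphic in $(\varepsilon,\xi)$ near $(0,0)$ and bounded uniformly in $j$. It equals $1$ at the origin. The operators $\varepsilon^{-m/2}\eta$, $\ell(\varepsilon^2\lambda)$ and $\Lambda$ are holomorphic in $\varepsilon$. Hence $\varepsilon^{-m}(G-G_0)$ is holomorphic in $(\varepsilon,\xi)$, and
$$A=\lambda_0I+\varepsilon^mA_1(\varepsilon,\xi)$$
with $A_1$ holomorphic. For odd $m$ there is no $\xi$, and Rellich's theorem [K, Ch. II, §6] gives (2).

Let $m$ be even. At $\varepsilon=0$ we have $\partial_\xi(\theta^{-1})=\gamma\lambda^{m/2}\pi$, where $\gamma$ is the coefficient $\gamma_{m/2}$ for $\nu=m/2$. It is positive, because $F(s)=\prod_l(1-s/j_l^2)$, where the $j_l$ are the positive zeros of the Bessel function of order $\nu$. Differentiating the definition of $\Pi$ at the origin gives
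$$\partial_\xi\Pi=-\Pi_0\,\partial_\xi(\theta^{-1})\,\Pi_0 .$$
By (4.6), with $c^i=c(\phi_i)$,
$$\partial_\xi\operatorname{tr}A_1(0,0)=-\gamma\lambda_0^{m/2}\sum_i\big(|\Pi_*c^i_{\mathcal D}|^2+\lambda_0|\Pi_*c^i_{\mathcal N}|^2\big).$$
This is the coefficient of $\varepsilon^{2m}|\log\varepsilon|$ in $\operatorname{tr}A$. It can vanish only if $\kappa=0$, which proves (3).

### 5.2. General metrics

We prove (1.2) and (1). Variables no longer separate, so we compare $M_\varepsilon$ with $M_1$ directly. The manifold $M_1$ is itself of the form $M_1(\varepsilon)\cup\varepsilon.Y$, where $Y$ is the unit ball $\mathbb B$ with a metric that is smooth in $\varepsilon$ and Euclidean at $\varepsilon=0$.

**Reduction.** Put $\hat\tau u=(\varepsilon^a\tau_{\mathcal D}u,\varepsilon^{a+1}\tau_{\mathcal N}u)$, the trace being taken at $r=\varepsilon$. For $Y=M_2(1)$ or $Y=\mathbb B$, the relation $\dot y=\Lambda y$ of Lemma 2 can be solved as
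$$(\dot y_{\mathcal D},-\lambda y_{\mathcal N})=L^Y(y_{\mathcal D},\dot y_{\mathcal N}),$$
with $L^Y$ smooth in $\varepsilon$. By (3.6), each trace is that of a unique solution $u$ on $\varepsilon.Y$, and $q_\lambda(u,\tilde u)=\langle L^Y\hat\tau u,\hat\tau\tilde u\rangle$. In particular $L^Y$ is symmetric.

For the Euclidean ball, the regular solutions $w=J$ give $\Lambda_0=\nu-b$. So the difference $V=L^{M_2(1)}-L^{\mathbb B}$ has the limit
$$V_0=(\Lambda_{\mathcal D}-\nu+b)\oplus\lambda\big((\nu-b)^{-1}-\Lambda_{\mathcal N}^{-1}\big).$$

Replace the part of an eigenform on $\varepsilon.M_2(1)$ by the solution on the ball with the same trace. This identifies the $\lambda$-eigenspace of $M_\varepsilon$ with the space of $u\in H(M_1)$ such that
$$q_\lambda(u,v)+\langle V\hat\tau u,\hat\tau v\rangle=0\qquad\text{for all }v\in H(M_1).\tag{5.1}$$

Let $\mathcal R(\lambda)$ be the resolvent of $d^*d$ on $M_1$ with its pole at $\lambda_0$ removed, and put $\Gamma=\hat\tau\mathcal R\hat\tau^*$. If $\phi$ is the projection of $u$ on $E_{\lambda_0}$, the part of (5.1) orthogonal to $E_{\lambda_0}$ says that $u=\phi-\mathcal R\hat\tau^*V\hat\tau u$. We shall see that $1+\Gamma V$ is invertible. Then $\hat\tau u=(1+\Gamma V)^{-1}\hat\tau\phi$, and (5.1) reduces to the kernel of the symmetric matrix
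$$S(\lambda)=(\lambda_0-\lambda)I+\big(\langle V(1+\Gamma V)^{-1}\hat\tau\phi_i,\hat\tau\phi_{i'}\rangle\big)_{i,i'}.\tag{5.2}$$

**Rescaling.** On $H(\mathbb B)$, the map $\tau_{\mathcal D}$ vanishes on $\ker d$, and $d$ has closed range. So there are bounded operators $\tau_1,\tau_2,\tau_3$, defined on $L^2(\mathbb B)$, such that
$$\tau_{\mathcal D}u=\tau_1du,\qquad \tau_{\mathcal N}u=\tau_2u+\tau_3du .$$
Let $T_\varepsilon:L^2(M_1)\to L^2(\mathbb B)$ act on coefficients in normal coordinates by $(T_\varepsilon u)(X)=\varepsilon^{m/2}u(\varepsilon X)$. Since $a+1+p=m/2$,
$$\hat\tau u=\big(\tau_1T_\varepsilon du,\ \tau_2T_\varepsilon u+\varepsilon\tau_3T_\varepsilon du\big).\tag{5.3}$$
For $\phi\in E_{\lambda_0}$, the vector $\varepsilon^{-m/2}\hat\tau\phi$ is thus smooth in $\varepsilon$. Its value at $0$ is $(c_{\mathcal D},(\nu-b)c_{\mathcal N})$, where $c$ lists the coefficients of the forms (1.1) on the $u_j$.

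By (5.3), the expansion of $\Gamma$ reduces to that of $T_\varepsilon\mathcal AT_\varepsilon^*$, where
$$\mathcal A=\begin{pmatrix}\mathcal R&\mathcal Rd^*\\ d\mathcal R&d\mathcal Rd^*\end{pmatrix}.$$
By Cauchy's formula it suffices to treat $\lambda$ on a small circle around $\lambda_0$. There $\mathcal R$ equals $(1-\lambda^{-1}dd^*)(\Delta-\lambda)^{-1}$ up to a smoothing operator. Since $d^2=0$, it follows that $\mathcal A$ is a classical pseudodifferential operator of order $0$, with off-diagonal entries of order $-1$. It is built from differential operators and a parametrix, so the homogeneous terms of its symbol satisfy
$$\sigma_{-l}(X,-\zeta)=(-1)^l\sigma_{-l}(X,\zeta).\tag{5.4}$$

We use the standard description of the kernels of such operators [T, Ch. 7, §2]. For each $K$, the kernel of $\mathcal A-\sigma_0(X,D)$ is, up to a $C^K$ function,
$$\sum_{1\le l\le K+m}\big(k_l(X,Z)+p_l(X,Z)\log|Z|\big),\qquad Z=X-X'.$$
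Here $k_l$ is smooth for $Z\ne0$ and homogeneous of degree $l-m$ in $Z$. The term $p_l$ vanishes for $l<m$. For $l\ge m$ it is a constant multiple of $\int_{|\zeta|=1}(Z\cdot\zeta)^{l-m}\sigma_{-l}(X,\zeta)\,d\zeta$. By (5.4), all $p_l$ vanish when $m$ is odd.

The adjoint $T_\varepsilon^*$ is the inverse rescaling, followed by extension by zero and by a smooth matrix factor equal to $I$ at $p_0$. Absorbing this factor in $\mathcal A$ preserves the properties above. After rescaling, the principal part becomes $\sigma_0(\varepsilon X,D)$, and the $l$-th term becomes the integrable kernel
$$\varepsilon^l\big(k_l(\varepsilon X,Z)+p_l(\varepsilon X,Z)(\log|Z|+\log\varepsilon)\big).$$
The remainder becomes $\varepsilon^m$ times a $C^K$ function of $(\varepsilon X,\varepsilon X')$.

Taylor's formula now gives an expansion of $\Gamma$ in operator norm. Its terms are multiples of $\varepsilon^l$ for $l\ge0$ and, only for even $m$, of $\varepsilon^l\log\varepsilon$ for $l\ge m$. In particular $\Gamma=\Gamma_0+O(\varepsilon)$.

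**The leading term.** The operator $\sigma_0(0,D)$ is $(-\lambda^{-1}\mathsf P)\oplus\mathsf P$, where $\mathsf P$ is the orthogonal projection on closed forms in $L^2(\mathbb R^m)$. Hence
$$\Gamma_0=\tau_1\mathsf P\tau_1^*\oplus(-\lambda^{-1})\tau_2\mathsf P\tau_2^* .$$
The inverse of $\tau_i\mathsf P\tau_i^*$ is the quadratic form that gives the least squared norm of a closed form on $\mathbb R^m$ with prescribed image under $\tau_i$. Adding (3.7) for the ball and (3.8) for its exterior, this inverse is $2\nu$ on $\mathcal D$ and $(\nu-b)^{-1}+(\nu+b)^{-1}$ on $\mathcal N$. Therefore
$$\Gamma_0=\frac1{2\nu}\ \oplus\ \Big(-\frac{(\nu-b)(\nu+b)}{2\nu\lambda}\Big).$$
This also holds for $p=0$, where the second block is zero.

Multiplying out, we find
$$1+\Gamma_0V_0=\frac1{2\nu}(\Lambda_{\mathcal D}+\nu+b)\ \oplus\ \frac{\nu-b}{2\nu}(\Lambda_{\mathcal N}+\nu+b)\Lambda_{\mathcal N}^{-1}.$$
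This operator is invertible, and
$$V_0(1+\Gamma_0V_0)^{-1}=\Pi_0\ \oplus\ \lambda(\nu-b)^{-1}\Pi_0(\nu-b)^{-1}.$$

It follows that the matrix (5.2) has a complete expansion, which is a power series when $m$ is odd. It differs from $(\lambda_0-\lambda)I$ by $O(\varepsilon^m)$. By Lemma 3,
$$S(\lambda_0)=\varepsilon^m\kappa+O(\varepsilon^{m+1}),\qquad \kappa(\phi)=P(\phi_{\mathcal D})-\lambda_0Q(\phi_{\mathcal N}).$$
Lemmas 5 and 4 give (1.2) and (1). ∎

**Remark.** This proof allows $g_2$ to depend smoothly on $\varepsilon$. So (1.2) and (1) also hold for the smooth metrics obtained by gluing with a fixed cut-off function at scale $\varepsilon$.

### 5.3. Optimality

We prove Corollary E. Take $g_2=e^{2s\chi}|dX|^2$ on $\mathbb B$, with $\chi\in C_c^\infty(\mathbb B)$ and $\int\chi=1$.

In the definitions of $P$ and $Q$, the competitors $du$ and $z$ have the form $\omega+v$. Here $\omega$ is a constant form of degree $q=p+1$ or $q=p$, and $v$ has compact support and satisfies $\int\langle\omega,v\rangle=0$. In Euclidean norms, the quantity to minimise is
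$$\|v\|^2+\int\big(e^{(m-2q)s\chi}-1\big)|\omega+v|^2 .$$
Its infimum is $s(m-2q)|\omega|^2+O(s^2)$. Hence
$$\sum_i\kappa_i=s\sum_i\Big((m-2p-2)|d\phi_i(p_0)|^2-\lambda_0(m-2p)|\phi_i(p_0)|^2\Big)+O(s^2).$$
The integral of the coefficient of $s$ over $p_0\in M_1$ is $-2N\lambda_0\ne0$. Choose $p_0$ where this coefficient does not vanish, and then take $s\ne0$ small. ∎
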